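# Outliers of asymmetrized spiked matrices from a single walk count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Cheong, Lee and Li showed that the outlying eigenvalues of an asymmetrized signal-plus-noise matrix recover the singular values of the signal, even when the noise is heteroscedastic and has large spikes. We give a short, self-contained proof, with the same threshold, rate and probability. Its only substantial probabilistic step is one moment bound for $u^*A^mv$. In two supplementary sections we also obtain their fluctuation theorem and a stronger form of their heavy-tailed theorem.

## 1. Introduction

### The theorem

Let $p/n\to c\in(0,\infty)$ and $N=p+n$. The following data may depend on $n$.

- $X_1,X_2$ are independent real $p\times n$ matrices with independent centred entries. The $(i,j)$ entry of each has variance $t_{ij}/n$, where $0<t_*\le t_{ij}\le t^*$ for constants $t_*,t^*$. Write $T=(t_{ij})$.
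- $S=\sum_{i\le k}d_iu_iv_i^{\mathsf T}$ is the singular value decomposition of a deterministic real matrix. Here $k$ is fixed and $d_1\ge\dots\ge d_k\ge0$ are bounded. Put $d_i=0$ for $i>k$.
- $\Sigma$ is a deterministic real $p\times p$ matrix such that $\Sigma-I$ has bounded rank.

With $\|\cdot\|$ the operator norm, set
$$
Y=\begin{pmatrix}0&S+\Sigma X_1\\ (S+\Sigma X_2)^{\mathsf T}&0\end{pmatrix},\qquad 
\rho=\sqrt{\|T\|/n},\qquad \sigma=\|\Sigma\|\ge1 .
$$
Apart from $|p-n|$ zeros, the eigenvalues of $Y$ are $\pm\lambda_i$ for $i\le\min(p,n)$, labelled so that $\operatorname{Re}\lambda_i\ge0$ and $|\lambda_1|\ge|\lambda_2|\ge\cdots$. An event holds *with high probability* (w.h.p.) if, for every $D$, its probability is at least $1-N^{-D}$ for large $N$.

**Theorem 1.** Suppose that, for every $q$, the entries of $\sqrt nX_1$ and $\sqrt nX_2$ have uniformly bounded $q$-th absolute moments. Suppose also that $\sigma=O(n^{1/4-\varepsilon_0})$ for some $\varepsilon_0>0$. Fix $\delta,\varepsilon>0$. Then w.h.p.
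$$
|\lambda_i-d_i|\le n^{-1/2+\varepsilon}\sigma^2\qquad\text{for every } i \text{ with }\max(d_i,|\lambda_i|)\ge\rho+\delta .
$$

Since $\rho\asymp1$, this contains the main theorem of Bao, Cheong, Lee and Li [1, Theorem 1.6]. Every supercritical $d_i$ produces a pair of outliers, and there are no other outliers. The $d_i$ need not be distinct, and nothing is assumed about the singular vectors. The hypothesis $\|\Sigma^{-1}\|=O(1)$ of [1] is not needed.

### Previous work

The proof in [1] is the only proof of the full statement that I know. It has four stages.

1. It hermitizes the noise and invokes the theorem of Alt, Erdős, Krüger and Nemish [2] on Kronecker random matrices.
2. It analyses four coupled vector Dyson equations, following [3].
3. It proves an isotropic resolvent bound by cumulant expansions, cutoffs and nets.
4. It treats $\Sigma$ by Woodbury expansions and concludes by the argument of Tao [4].

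The 2026 sequel [5] also uses hermitization and Dyson equations, for a related model.

Other methods give parts of the statement. Tao [4] located outliers for i.i.d. noise, without a rate. He combined the Neumann series with the norm bounds for powers of Geman [6] and Bai–Yin [7]. Chen, Cheng and Fan [8] introduced asymmetrization for this estimation problem and bounded $u^*A^mv$ by moments. Their bounds, and the refinement in [9], lose a factor exponential in $m$ and so do not reach the threshold $\rho$. The trace method bounds the spectral radius under a variance profile [10, 11], but those results do not supply the isotropic estimate. Han [12] treats outliers for doubly stochastic profiles, using concentration inequalities from free probability, with rate $(\log\log N)^{-3/4}$.

### What is new

Lemma 2 below bounds $u^*A^mv$ by $N^{-1/2+o(1)}$ for arbitrary unit vectors, with a loss only *polynomial* in $m$. This one estimate gives both the spectral radius and the isotropic bound, so it replaces stages 1–3. A Schur complement then treats $\Sigma$ and $S$ together. The complete proof occupies Sections 2–4 and quotes no result from random matrix theory.

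Contracting chains of degree-two vertices is a familiar device in moment computations; see [10, 13]. Here it takes an especially simple form, because a repeated edge must be repeated in the same direction. The reduction to a small determinant follows the idea of [4], and the eigenvalue count is the Gershgorin–Bauer–Fike continuity argument.

Sections 5 and 6 are not needed for Theorem 1. They prove the other eigenvalue theorems of [1]. Section 6 also extends the heavy-tailed theorem to general $\Sigma$ and $T$ and gives it a rate.

### Normalization

Dividing $X_1,X_2,S$ by $\rho$, we may assume $\rho=1$. Then $Y=PAP^*+C$, where
$$
A=\begin{pmatrix}0&X_1\\X_2^{\mathsf T}&0\end{pmatrix},\qquad 
P=\begin{pmatrix}\Sigma&0\\0&I\end{pmatrix},\qquad 
C=\begin{pmatrix}0&S\\S^{\mathsf T}&0\end{pmatrix}.
$$
The $N\times N$ matrix $A$ has independent centred entries. For a constant $K\ge1$, its variances $V_{xy}=\mathbb E|A_{xy}|^2$ satisfy
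$$
V_{xy}\le K/N,\qquad \|V\|\le1. \tag{1}
$$
The rows and columns of $V$ have Euclidean norm at most $K/\sqrt N$. Writing $V^\ell=VV^{\ell-2}V$ when $\ell\ge2$, we get
$$
(V^\ell)_{xy}\le K^2/N\qquad\text{for all }\ell\ge1. \tag{2}
$$
In Sections 2 and 3, $A$ may be any real or complex matrix with independent centred entries satisfying (1).

## 2. The walk count

**Lemma 2.** Suppose that $|A_{xy}|\le b$ for all $x,y$, where $b\ge K/\sqrt N$. Let $u,v$ be deterministic unit vectors, let $m\ge1$, let $q$ be even, and put $L=q(m+1)$. If $L^3bN^{1/3}\le\frac12$, then
$$
\mathbb E|u^*A^mv|^q\le 2(L^3b)^q .
$$

*Proof.* Expand the moment as $\sum_\gamma\omega(\gamma)$, where $\gamma=(\gamma_1,\dots,\gamma_q)$ is a system of $q$ walks of length $m$ on $\{1,\dots,N\}$. Up to conjugating the factors of half the walks,
$$
\omega(\gamma)=\mathbb E\prod_{l=1}^q\Big(\bar u_{\gamma_l(0)}\,v_{\gamma_l(m)}\prod_{t=1}^mA_{\gamma_l(t-1)\gamma_l(t)}\Big).
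$$
This vanishes if some directed edge is traversed exactly once, so we discard such systems. In particular, *no vertex is entered exactly once, and no vertex is left exactly once.*

There are $L$ positions $(l,t)$. Call a position *terminal* if $t\in\{0,m\}$, and *inner* otherwise. Call a vertex *plain* if it occupies exactly two positions, both inner. Every other visited vertex is a *junction*. Let $J$ be the number of inner positions occupied by junctions. Cutting the walks at these positions produces $q+J$ *segments*. A segment is *short* if it is a single edge, and *long* otherwise.

**Step 1: long segments come in identical pairs.** A plain vertex is entered twice, necessarily along the same edge. It is also left twice along the same edge.

Let $(x_0,\dots,x_\ell)$ be a long segment. Start at the other position occupied by $x_1$, and follow that walk one step back and $\ell-1$ steps forward. This gives a second segment with the same vertex sequence. The two copies use all the positions of $x_1,\dots,x_{\ell-1}$. Hence these vertices are distinct and occur nowhere else, and the $\ell$ edges are distinct and are traversed exactly twice each.

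By independence, in an upper bound for $|\omega(\gamma)|$ each such pair contributes $V_{x_0x_1}\cdots V_{x_{\ell-1}x_\ell}$. Each short segment contributes $b$.

**Step 2: diagrams.** The *diagram* of $\gamma$ records three things: the $J$ cut positions, the partition of the $2q+J$ junction positions according to their vertex, and the pairing of the long segments. For given $J$, the number of diagrams is at most
$$
L^J\cdot L^{2q+J}\cdot L^{q+J}=L^{3q+3J}.
$$

**Step 3: the sum for one diagram.** We sum the bound of Step 1 over the vertex labels, dropping the requirement that they be distinct. Summing over the plain vertices of a pair gives $(V^\ell)_{x_0x_\ell}\le b^2$, by (2). So the segments contribute at most $b^{q+J}$ in total.

Now consider a junction with $e$ terminal and $j$ inner positions. Its label $x$ carries $e$ factors, each equal to $|u_x|$ or $|v_x|$.

- If $e\ge2$, the sum over $x$ is at most $1$.
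- If $e=1$, the sum is at most $N^{1/2}$. The numbers of entries and exits are $j$ and $j+1$ in some order. Neither equals $1$, so $j\ge2$.
- If $e=0$, the sum is $N$. Here $j\ne1$, and $j\ne2$ because the vertex is not plain. So $j\ge3$.

In every case the sum is at most $N^{j/3}$. The junctions therefore contribute at most $N^{J/3}$ in total. With Step 2, this gives
$$
\sum_{\gamma\text{ with }J\text{ cuts}}|\omega(\gamma)|\le (L^3b)^q\,(L^3bN^{1/3})^J. \tag{3}
$$
Summing over $J\ge0$ proves the lemma. ∎

## 3. The resolvent outside the unit disc

Let $E\subset\mathbb C^N$ be a deterministic subspace of bounded dimension. A subscript $E$ denotes the compression of a matrix to $E$. Put
$$
\Omega_\delta=\{z:|z|>1+\delta\},\qquad H(z)=\big[z^2(z-A)^{-1}-z\big]_E .
$$
Let $\mathcal G(\delta,h)$ be the event that $A$ has no eigenvalue in $\Omega_\delta$ and $\|H(z)\|\le h$ for all $z\in\Omega_\delta$.

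**Proposition 3.** Suppose that $\mathbb E|\sqrt NA_{xy}|^q$ is uniformly bounded for each $q$. Then $\mathcal G(\delta,N^{-1/2+\varepsilon})$ holds w.h.p., for all fixed $\delta>0$ and $\varepsilon\in(0,1)$.

*Proof.* We first truncate the entries while keeping them centred. Choose integers $q_N\to\infty$ so slowly that $q_N\le\log N$ and $\mathbb E|\sqrt NA_{xy}|^{q_N}\le N$. Put $\beta=N^{-1/2+1/\sqrt{q_N}}$.

For an entry $\xi$, let $\mu=\mathbb E[\xi\mathbf 1_{|\xi|>\beta}]$. Both $\mathbb P(|\xi|>\beta)$ and $|\mu|/\beta$ are at most $\mathbb E|\xi/\beta|^{q_N}\le N^{1-\sqrt{q_N}}$. Replace $\xi$ by $\xi\mathbf 1_{|\xi|\le\beta}+\zeta$. Here $\zeta$ is independent of everything else, equals $\beta\mu/|\mu|$ with probability $|\mu|/\beta$, and is zero otherwise.

The new entry is centred and bounded by $b=2\beta=N^{-1/2+o(1)}$, and $b\sqrt N\to\infty$. Its variance is at most
$$
\mathbb E[|\xi|^2\mathbf 1_{|\xi|\le\beta}]+\beta|\mu|\le\mathbb E|\xi|^2,
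$$
so (1) still holds. W.h.p. no entry has changed, so we may work with the new matrix.

Let $M=\lceil\log^2N\rceil$. For fixed even $q$ and $1\le m\le M$, Lemma 2 gives $\mathbb E|u^*A^mv|^q\le N^{-q/2+o(1)}$. By Markov's inequality and a union bound, w.h.p.
$$
|u^*A^mv|\le N^{-1/2+\varepsilon/2}\qquad(1\le m\le M) \tag{4}
$$
for all $u,v$ taken from the standard basis or from a fixed orthonormal basis of $E$.

For the standard basis, (4) gives $\|A^m\|\le N$ when $m\le M$. By submultiplicativity, $\|A^m\|\le N^{1+m/M}$ for every $m$. Since $N^{1/M}\to1$ and $M/\log N\to\infty$, for large $N$ we have
$$
\sum_{m>M}|z|^{1-m}\|A^m\|\le N^{-1}\qquad(z\in\Omega_\delta). \tag{5}
$$
Thus the Neumann series converges on $\Omega_\delta$, so $A$ has no eigenvalue there, and
$$
H(z)=\sum_{m\ge1}z^{1-m}(A^m)_E .
$$
By (4) and (5), $\|H(z)\|=O(N^{-1/2+\varepsilon/2})$ uniformly on $\Omega_\delta$. ∎

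## 4. Proof of Theorem 1

The rest of the proof is deterministic. Let $E$ be the span of the ranges of $P-I$, $P^*-I$, $C$ and $C^*$. It has bounded dimension. Relative to $E\oplus E^\perp$ we have $P=P_E\oplus I$ and $C=C_E\oplus0$.

**Lemma 4.** Suppose that $\mathcal G(\delta,h)$ holds with $h\le\frac12$. Put
$$
F(z)=H(z)\big(1+H(z)/z\big)^{-1},\qquad B(z)=P_EF(z)P_E^* .
$$
These are holomorphic on $\Omega_\delta$, and $\|F\|\le2h$ there. The eigenvalues of $PAP^*+C$ in $\Omega_\delta$ are, with multiplicity, the zeros of $\det(z-C_E-B(z))$.

*Proof.* The first claims follow from $\|H/z\|\le\frac12$. Write $A$ in blocks $A_{11},A_{12},A_{21},A_{22}$ relative to $E\oplus E^\perp$. The compression $[(z-A)^{-1}]_E=z^{-1}(1+H/z)$ is invertible, with inverse $z-F$. By Jacobi's complementary minor identity,
$$
\det(z-A_{22})=\det(z-A)\,\det[(z-A)^{-1}]_E\ne0 .
$$
The Schur complement formula therefore gives $F=A_{11}+A_{12}(z-A_{22})^{-1}A_{21}$.

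The blocks of $PAP^*+C$ are $P_EA_{11}P_E^*+C_E$, $P_EA_{12}$, $A_{21}P_E^*$ and $A_{22}$. Hence
$$
\det(z-PAP^*-C)=\det(z-A_{22})\,\det(z-C_E-B(z)).\qquad∎
$$

**Lemma 5.** Suppose that $\mathcal G(\delta,h)$ holds with $0<\eta:=2\sigma^2h\le1$. Then $|\lambda_i-d_i|\le2k\eta$ whenever $\max(d_i,|\lambda_i|)>1+\delta+2k\eta$.

*Proof.* We have $\|B\|\le\eta$. The matrix $C_E$ is Hermitian, and its nonzero eigenvalues are the nonzero $\pm d_i$. So for $t\in[0,1]$, every zero of $\det(z-C_E-tB(z))$ in $\Omega_\delta\cap\{\operatorname{Re}z\ge0\}$ lies in
$$
U=\bigcup_{i\le k}\{z:|z-d_i|\le\eta\}.
$$
The connected components of $U$ have diameter at most $2k\eta$. Call a component *outer* if it is contained in $\Omega_\delta$. Apply the argument principle on a circle surrounding just one outer component. The number of zeros inside does not depend on $t$. By Lemma 4, the component therefore contains equally many $\lambda_i$ and $d_i$.

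The discs are centred on $[0,\infty)$, so the outer components occupy disjoint intervals of moduli. Every remaining $\lambda_i$ or $d_i$ lies outside $\Omega_\delta$ or in a component that is not outer. Its modulus is thus below all these intervals, and is at most $1+\delta+2k\eta$.

Both sequences are ordered by modulus. So if one of $\lambda_i,d_i$ lies in an outer component, the other lies in the same component. ∎

To finish, apply Proposition 3 and Lemma 5 with $\delta/2$ in place of $\delta$, and with $h=N^{-1/2+\varepsilon'}$ for a small $\varepsilon'<\min(\varepsilon,\varepsilon_0)$. Then $\eta\to0$, and $2k\eta\le n^{-1/2+\varepsilon}\sigma^2$ for large $n$. **This proves Theorem 1.** ∎

## 5. Supplement: fluctuations

The terms with $J=0$ in Lemma 2 also give the limit law. For i.i.d. noise, moment proofs of such limit laws are due to Bordenave–Capitaine [14] and Rajagopalan [15].

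**Theorem 6.** In the setting of Theorem 1, suppose that $d=d_i\ge\rho+\delta$ and that $|d_j-d|\ge\delta$ for $j\ne i$. Put
$$
a=\tfrac1{\sqrt2}\binom{\Sigma^{\mathsf T}u_i}{v_i},\qquad \alpha=(a_x^2)_{x\le N},\qquad s^2=\sum_{m\ge2}d^{2-2m}\alpha^{\mathsf T}V^m\alpha .
$$
Then $s\asymp\|a\|^2N^{-1/2}$, and
$$
\lambda_i=d+a^{\mathsf T}Aa+s\,g_n,\qquad a^{\mathsf T}Aa=\tfrac12u_i^{\mathsf T}\Sigma(X_1+X_2)v_i .
$$
Here $g_n$ converges in law to a standard Gaussian and is asymptotically independent of $a^{\mathsf T}Aa/s$.

This is [1, Theorem 1.8] with one normalization corrected. That statement, with its parameter $z$ read as $d^2$, has twice our linear term and four times our variance. The scalar expansion $\sqrt{(d+x_1)(d+x_2)}=d+\frac12(x_1+x_2)+\cdots$ illustrates the factor.

Here and in Section 6, $A^{(R)}$ denotes the matrix obtained by centring the variables $A_{xy}\mathbf 1\{|A_{xy}|\le R/\sqrt N\}$.

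*Proof.* The upper bound on $s$ follows from (2). For the lower bound, use $\alpha^{\mathsf T}V^2\alpha=\|V\alpha\|^2\ge(\mathbf 1^{\mathsf T}V\alpha)^2/N$ and the fact that the column sums of $V$ are bounded below.

**Expansion.** Work on $\mathcal G(\delta/2,h)$, where $h=N^{-1/2+\varepsilon}$ and $\varepsilon<\varepsilon_0$ is small. Let $\phi=(u_i,v_i)/\sqrt2$, so that $C\phi=d\phi$ and $a=P^*\phi$. By Lemma 5, $\lambda_i-d=O(\sigma^2h)$.

The matrix $\lambda_i-C_E-B(\lambda_i)$ is singular, while its compression to $E\cap\phi^\perp$ has bounded inverse. Also $\|B\phi\|,\|B^*\phi\|\le2\sigma h\|a\|$. The Schur complement gives
$$
\lambda_i-d=a^{\mathsf T}F(\lambda_i)a+O(\sigma^2h^2\|a\|^2).
$$
Next, $F=H+O(h^2)$, and Cauchy's estimate gives $H(\lambda_i)=H(d)+O(\sigma^2h^2)$. Since $\sigma^2h^2=o(N^{-1/2})$, (5) shows that w.h.p.
$$
\lambda_i-d=a^{\mathsf T}Aa+Z+o(s),\qquad Z=\sum_{m=2}^Md^{1-m}a^{\mathsf T}A^ma .
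$$

**Moments.** By homogeneity, assume $\|a\|=1$. Truncate $A$ as in Proposition 3. This keeps the fourth moments of $\sqrt NA_{xy}$ bounded. It lowers each variance by at most $2\mathbb E[|\xi|^2\mathbf 1_{|\xi|>\beta}]\le2\beta^2N^{1-\sqrt{q_N}}$, so $s$ changes by a factor $1+o(1)$.

Fix $R$ and put $W_R=a^{\mathsf T}A^{(R)}a$. For fixed $\nu,q$ and $2\le m_l\le M$, expand
$$
\mathbb E\Big[W_R^{\nu}\prod_{l=1}^qa^{\mathsf T}A^{m_l}a\Big]
$$
over systems of $\nu+q$ walks. The proof of (3) applies, with $L$ the total number of positions. Indeed, it used neither equal lengths nor an even number of walks. On a short segment it needs only a centred function of the entry, bounded by $b$. So the systems with $J\ge1$ contribute at most $N^{-(\nu+q)/2-1/6+o(1)}$.

When $J=0$, the $q$ long walks form identical pairs, whose inner vertices are distinct and occur nowhere else. The term then factorizes into the term of the $\nu$ short walks and, for each pair, a factor $\alpha_{x_0}V_{x_0x_1}\cdots V_{x_{m-1}x_m}\alpha_{x_m}$.

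In the sum of these products, we may drop the distinctness restriction at a cost of $N^{-(\nu+q)/2-1+o(1)}$. To see this, fix one of the at most $L^2$ forbidden coincidences, cut the pairs there, and sum using (2). A coincidence of an inner vertex with a terminal one gains a factor $b^2$. A coincidence of two inner vertices gains $Nb^4$.

Without the restriction, the short walks sum to $\mathbb EW_R^\nu$, and a pair of length $m$ sums to $\alpha^{\mathsf T}V^m\alpha$. Now sum over the pairings, and over the $m_l$ with weights $d^{1-m_l}$. For a standard Gaussian $g$, this gives
$$
\mathbb E\big[(W_R/s)^\nu(Z/s)^q\big]=\mathbb E\big[(W_R/s)^\nu\big]\,\mathbb Eg^q+o(1).
$$
By Hoeffding's inequality, $W_R/s$ is sub-Gaussian uniformly in $N$. So the moments determine all subsequential joint limits, and $Z/s$ is asymptotically standard Gaussian and independent of $W_R/s$.

Finally, $\mathbb E|a^{\mathsf T}Aa-W_R|^2/s^2=O(R^{-2})$ uniformly in $N$. Let $R\to\infty$. ∎

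## 6. Supplement: two moments

**Theorem 7.** Suppose that the variables $N|A_{xy}|^2$ are uniformly integrable, with no assumption on higher moments. Fix $\delta>0$.

**(a)** In the model of Section 1, if $\sigma=o(n^{1/4})$, then
$$
\max\big\{|\lambda_i-d_i|:\ \max(d_i,|\lambda_i|)\ge\rho+\delta\big\}=O_{\mathbb P}(\sigma^2n^{-1/2}),
$$
where an empty maximum is zero.

**(b)** Let $A$ have independent centred entries satisfying (1). Let $C$ be any deterministic matrix of bounded rank and norm whose eigenvalues stay bounded away from the circle $|z|=1+\delta$. With probability tending to one, $A+C$ and $C$ have equally many eigenvalues in $|z|\ge1+\delta$. These can be matched so that their differences tend to zero in probability.

Uniform integrability holds when the rescaled noise entries have a fixed law with finite variance. So (b) contains [1, Theorem 1.12], which extends [4] and [16]. Part (a) strengthens [1, Theorem 1.11], which assumes $\Sigma=I$ and i.i.d. entries and gives no rate.

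We use the orthogonal expansion and truncation of the characteristic polynomial due to Bordenave, Chafaï and García-Zelada [17]; see [18] for variance profiles. Harnack's inequality replaces their central limit theorem for traces.

*Proof.* We first show that, for any $E$ as in Section 3,
$$
\lim_{\tau\to\infty}\liminf_{N\to\infty}\mathbb P\big(\mathcal G(\delta,\tau N^{-1/2})\big)=1. \tag{6}
$$
Put $r=1/(1+\delta)$ and fix $r'\in(r,1)$. By Cauchy's formula, every random polynomial $Q$ satisfies
$$
\mathbb E\sup_{|w|\le r}|Q(w)|\le\frac{r'}{r'-r}\sup_{|w|=r'}\mathbb E|Q(w)|. \tag{7}
$$
The same holds for any other pair of radii. For a set $\pi$ of directed edges, write $A_\pi$ and $V_\pi$ for the products of the corresponding entries. The monomials $A_\pi$ of distinct edge sets are orthogonal in $L^2$.

**The determinant.** We have
$$
f(w):=\det(1-wA)=\sum_\pi\pm w^{|\pi|}A_\pi ,
$$
where $\pi$ runs over unions of vertex-disjoint directed cycles, including the empty union. For $t=|w|^2<1$, orthogonality and (2) give
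$$
\mathbb E|f(w)|^2=\Phi(t):=\sum_\pi t^{|\pi|}V_\pi\le\prod_{\text{cycles }\chi}\big(1+t^{|\chi|}V_\chi\big)\le\exp\sum_{\ell\ge1}t^\ell\operatorname{tr}V^\ell\le e^{K^2/(1-t)} .
$$

Let $\hat A=A^{(\log N)}$ and $\hat f(w)=\det(1-w\hat A)$. The variances of $\hat A$ are at most those of $A$. Uniform integrability gives $\mathbb E|A_{xy}-\hat A_{xy}|^2=o(1/N)$ uniformly. By orthogonality again,
$$
\mathbb E|f(w)-\hat f(w)|^2=\sum_\pi t^{|\pi|}\,\mathbb E|A_\pi-\hat A_\pi|^2 .
$$
For fixed $\ell$, there are at most $N^\ell$ terms with $|\pi|=\ell$, and telescoping shows that they are uniformly $o(N^{-\ell})$. The terms with $|\pi|>\ell$ total at most $4t^{\ell/2}\Phi(\sqrt t)$. So the sum tends to zero. By (7), $\sup_{|w|\le r}|f-\hat f|\to0$ in probability.

The proof of Proposition 3 applies to $\hat A$ with $b=2N^{-1/2}\log N$. Hence w.h.p. $\hat f$ has no zero in $|w|\le r'$. Let $\Lambda=\sup_{|w|\le r'}|\hat f|$, which is $O_{\mathbb P}(1)$ by (7). The function $\log(\Lambda/|\hat f|)$ is nonnegative and harmonic on this disc, and equals $\log\Lambda$ at $0$. Harnack's inequality gives $|\hat f|\ge\Lambda^{-2r/(r'-r)}$ on $|w|\le r$. Consequently, with probability tending to one $f$ has no zero in $|w|\le r$, and
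$$
\sup_{|w|\le r}1/|f(w)|=O_{\mathbb P}(1). \tag{8}
$$

**The cofactors.** Let $G(w)=\operatorname{adj}(1-wA)-f(w)I$. Expanding the cofactors gives
$$
G_{xy}(w)=\sum_{\gamma,\pi}\pm w^{|\gamma|+|\pi|}A_\gamma A_\pi .
$$
Here $\gamma$ is a self-avoiding path from $x$ to $y$ if $x\ne y$, and a cycle through $x$ if $x=y$. The union of cycles $\pi$ is vertex-disjoint from $\gamma$. By orthogonality and (2),
$$
\mathbb E|G_{xy}(w)|^2\le\Phi(t)\sum_{\ell\ge1}t^\ell(V^\ell)_{xy}=O(1/N).
$$
When $x\ne y$, the edge set $\gamma\cup\pi$ determines $(x,y)$. So the off-diagonal entries of $G$ are mutually orthogonal. For the diagonal entries, use the triangle inequality and $\sum_x|u_xv_x|\le1$. It follows that $\mathbb E|u^*G(w)v|^2=O(1/N)$ for all unit vectors $u,v$.

Now $G(w)/w$ is a polynomial, and $H(1/w)=G(w)_E/(wf(w))$. So (7) and (8) give (6).

**Conclusion.** Part (a) follows from (6) and Lemma 5, both used with $\delta/2$.

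For (b), use (6) and Lemma 4 with $\delta/2$ and $P=I$; that lemma does not require $C$ to be Hermitian. Then $\sup\|B\|\to0$ in probability. Fix a small $\eta>0$, and let $U$ be the union of the closed discs of radius $\eta$ about the eigenvalues of $C_E$. No disc meets the circle $|z|=1+\delta$.

By Cramer's rule, $(z-C_E)^{-1}$ is uniformly bounded outside $U$. So with probability tending to one, all zeros of $\det(z-C_E-tB(z))$ in $\Omega_{\delta/2}$ lie in $U$, for every $t\in[0,1]$. By the argument principle, each component of $U$ outside the circle contains equally many eigenvalues of $A+C$ and of $C$. The components have diameter at most $2\eta\dim E$, and $\eta$ is arbitrary. ∎
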